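\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-1}
\begin{document}
\title{Corrections to scaling in the massive XXZ spin-1/2 chain\\ to all orders in the anisotropy and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The approach of the gapped antiferromagnetic XXZ chain to its scaling limit near the isotropic point is determined up to an exponentially small error. For $\Delta=\cosh\eta$, the Casimir energy of the ring and the free energy of the infinite chain are shown to have the same complete asymptotic expansion in $\eta^2$. Once the velocity is renormalised, the corrections start at order $\eta^4$. The first two are expressed through moments of the solution of the scaling integral equation. The expansion diverges at every value of the scaling parameter, and its late coefficients are generated from the early ones by the $T\bar T$ flow. With alternating signs, it is Borel summable to the sine-Gordon scaling function. The leading correction beyond all orders, proportional to $e^{-\pi^2/\eta}$, is also found.
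\end{abstract}
\maketitle

\section{Introduction}
A universal scaling function describes a lattice system exactly only at infinite correlation length. Near a Kosterlitz-Thouless transition this limit is approached logarithmically slowly, so comparison with experiments and simulations requires the corrections to scaling. In an integrable model one may hope to find all of them.

We do this here for the periodic spin-1/2 chain
\begin{equation}
H=\frac J2\sum_{j=1}^{N_x}\left(\sigma_j^x\sigma_{j+1}^x+\sigma_j^y\sigma_{j+1}^y+\Delta\,\sigma_j^z\sigma_{j+1}^z\right),\qquad \Delta=\cosh\eta,
\end{equation}
with $J>0$, even $N_x$ and small $\eta>0$. Let $\mathcal E_b$ be the bulk ground-state energy per site, $E_C=E_{N_x}-N_x\mathcal E_b$ the Casimir energy, and $f$ the free energy per site of the infinite chain at temperature $T$. We put
\begin{equation}
P=\frac{\pi^2}{\eta},\qquad v=\pi J\,\frac{\sinh\eta}{\eta},\qquad m=4v\,e^{-P/2}.
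\end{equation}
The exact spinon mass \cite{JKM} is $m[1+O(e^{-2P})]$, so $P$ is essentially twice the logarithm of the correlation length. The finite-size problem (case $C$) and the thermal problem (case $T$) are described by
\begin{equation}
\mathcal Y_C=\frac{N_xE_C}{v},\quad u=\frac{N_xm}{v};\qquad\qquad
\mathcal Y_T=\frac{v\,(f-\mathcal E_b)}{T^2},\quad u=\frac mT .
\end{equation}

Both quantities can be studied by means of nonlinear integral equations \cite{dVW,KBP,Kl93,DdV,Dug}. Rutkevich \cite{Rut} took the limit $\eta\to0$ at fixed $u$ in these equations and obtained a common scaling function $Y(u)$. His result can be written as follows. For a rapidity $\alpha=x+iy$ let $\epsilon={\rm sgn}\,y$. Let $\Gamma$ consist of the two lines $y=\pm\pi/4$, both directed to the right, and let $*$ denote convolution along $\Gamma$. The scaling equation is
\begin{equation}\label{sc}
Z=u\sinh\alpha+\mathcal Q*\chi,\qquad \chi=-i\epsilon\ln\left(1+e^{i\epsilon Z}\right),\qquad
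\mathcal Q(\alpha)=\frac1\pi\int_0^\infty\frac{\cos k\alpha\;dk}{1+e^{\pi k}} .
\end{equation}
In terms of the moments of its solution,
\begin{equation}
I_j(u)=\frac1{2\pi}\int_\Gamma \chi\,\sinh j\alpha\;d\alpha,\qquad
\mu_j(u)=\frac1{2\pi}\int_\Gamma \chi\,\alpha^j\,d\alpha,
\end{equation}
one has $Y=-uI_1$. The corrections in $\eta$ to the Casimir energy and the specific heat were posed in \cite{Rut} as an open problem.

The closest earlier work concerns the classical XY model. Balog \cite{Bal} argued from the renormalisation group that its leading lattice artifacts are universal and follow from the sine-Gordon theory. Balog {\it et al.} \cite{BKKW} evaluated numerically the leading artifact of the finite-volume gap, which is of order $P^{-2}$ in our notation. LeClair, Rom\'an and Sierra \cite{LRS} related the gapped XXZ chain to an analytic continuation of the sine-Gordon model in its coupling, and studied finite-size effects in that field theory. For the gapless chain, the leading corrections to conformal behaviour were found by Lukyanov \cite{Luk}, and the full expansion in $1/N_x$ at the Lee-Yang point was recently constructed in \cite{APT}. None of these works gives the corrections to the massive scaling limit beyond the leading order or bounds the error.

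Our main result is the following expansion, valid for $A=C,T$ as $\eta\to0$:
\begin{equation}\label{main}
\mathcal Y_A=Y(u)+\sum_{n=2}^{\lfloor P/2\rfloor}\frac{Y_n(u)}{P^{2n}}+e^{-P}\,W_A(u)+O\!\left(P^{-1/2}e^{-P}\right).
\end{equation}
All estimates are uniform for $u$ in compact subsets of $(0,\infty)$. If the sum is stopped at a fixed $n$, the error is $O(P^{-2n-2})$.

The analytic functions $Y_n$, defined by equation \eqref{Yn} below, are the same in both cases. There is no term of order $P^{-2}$, and the first two corrections are
\begin{equation}\label{Y23}
Y_2=\frac{\pi^5}{30}\,u\,\partial_u\,\mu_1^2,\qquad
Y_3=\frac{\pi^7}{189}\,u\,\partial_u\!\left(4\mu_1\mu_3+\pi^2\mu_1^2\right).
\end{equation}
The two cases first differ in the exponentially small term,
\begin{equation}\label{W}
W_C=uY'+3uI_3+\tfrac13u^2I_3',\qquad W_T=uY'-uI_3-u^2I_3' .
\end{equation}

In case $T$, expansion \eqref{main} may be differentiated in $u$. It therefore gives the specific heat per site with the same accuracy,
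\begin{equation}\label{heat}
c=\frac Tv\,\mathcal D\mathcal Y_T=\frac{T\eta}{\pi J\sinh\eta}\left[\mathcal DY+\frac{\eta^4}{30\pi^3}\,\mathcal D\!\left(u\,\partial_u\mu_1^2\right)+\dots\right].
\end{equation}
Here $\mathcal D=-2+2u\partial_u-u^2\partial_u^2$, and $\mathcal DY$ is the scaling function $X(1/u)$ of \cite{Rut}.

We also find the complete large-order behaviour of the coefficients. Put $Y_0=Y$ and $Y_1=0$. For every fixed $s\ge1$ and $n\to\infty$,
\begin{equation}\label{late}
Y_n=\sum_{j=0}^{s-1}(2n-2j-1)!\;S_j+O\big((2n-2s-1)!\big),\qquad
S_j=\frac4\pi\,u\,\partial_u\bigg[\frac1{u^2}\sum_{i=0}^jY_i\,Y_{j-i}\bigg].
\end{equation}
Moreover, $S_0(u)<0$ for all $u>0$, so the series always diverges.

Finally, consider the sine-Gordon model with coupling $\beta_s^2$ close to $8\pi$, and let $\xi_s=\pi\beta_s^2/(8\pi-\beta_s^2)$. Its Casimir scaling function, given by the Destri-de Vega equation \cite{DdV}, satisfies
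\begin{equation}\label{sG}
Y_{\rm sG}(u,\xi_s)=\text{Borel sum of }\ \sum_{n\ge0}(-1)^n\,Y_n(u)\,\xi_s^{-2n}.
\end{equation}
Thus all the $Y_n$ are determined by the continuum theory. At first order, the replacement $\xi_s^2\to-P^2$ is Balog's rule.

The only input we take from the literature is the standard Bethe-Ansatz representation of $E_{N_x}$ and $f$, which is stated in section \ref{BA}. Section \ref{NL} turns it into an integral equation with uniform bounds. Section \ref{SL} shows that the lattice solution is an analytic perturbation of the scaling solution. The corrections are derived in section \ref{CS}, and section \ref{Con} concludes. Three Appendixes contain the technical estimates. Positive constants are denoted by $C$.

\section{Bethe-Ansatz solution at $\Delta>1$\label{BA}}
We use the rapidity $\alpha$ related to the usual one by $\lambda=-\pi/2+\eta\alpha/\pi$. Its period is $P$. For $b>0$ let
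\begin{equation}\label{Kb}
\mathcal K_b(\alpha)=\frac1{2iP}\left[\cot\frac{\pi(\alpha-ib)}P-\cot\frac{\pi(\alpha+ib)}P\right].
\end{equation}
On the real axis this is the positive Poisson kernel. Convolution with it over a period, denoted by $\circledast$, multiplies $e^{ikx}$, $k\in2\pi\mathbb Z/P$, by $e^{-b|k|}$.

For an integer $M$ and $0\le\nu<\pi/2$ define $\vartheta=\pi/2-\nu$ and
\[
\phi(\alpha)=\left[\cos\frac{\pi(\alpha+i\nu)}P\,\cos\frac{\pi(\alpha-i\nu)}P\right]^M,\qquad
B(\alpha)=\prod_{j=1}^M\sin\frac{\pi(\alpha-\alpha_j)}P .
\]
The Bethe equations are
\begin{equation}\label{BAE}
\mathcal F(\alpha_j)=-1,\qquad
\mathcal F(\alpha)=\frac{\phi(\alpha-i\pi/2)\,B(\alpha+i\pi)}{\phi(\alpha+i\pi/2)\,B(\alpha-i\pi)} .
\end{equation}
In both cases the relevant roots are real, distinct and symmetric,
\begin{equation}\label{roots}
0<\alpha_1<\dots<\alpha_M<P,\qquad \alpha_j+\alpha_{M+1-j}=P .
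\end{equation}
In case $C$ one has $\nu=0$, $N_x=2M$, and \cite{YY66}
\begin{equation}\label{EB}
E_{N_x}=\frac{N_xJ\Delta}2-2\pi v\sum_j\mathcal K_{\pi/2}(\alpha_j-P/2).
\end{equation}
In case $T$ one has $\vartheta=v/(2MT)$, where $M$ is the Trotter number. The largest eigenvalue of the quantum transfer matrix gives \cite{Suz,Koma,Tak,Kl93,DdV}
\begin{equation}\label{fB}
f=-\frac{J\Delta}2-T\lim_{M\to\infty}\bigg[M\ln\frac{\sinh2\tau}{\sinh\eta}+\pi\sum_j\int_\vartheta^{\pi-\vartheta}\mathcal K_b(\alpha_j-P/2)\,db\bigg],\qquad \tau=\frac{\eta\vartheta}\pi .
\end{equation}
We do not rederive \eqref{BAE}--\eqref{fB}. For the mathematical status of the quantum transfer matrix method, see \cite{GGKS}.

The analyticity properties that are usually assumed at this stage follow from \eqref{BAE} and \eqref{roots}. Namely, {\it the only zeros of $1+\mathcal F$ in the strip $|y|<\pi/2$ are simple zeros at the points $\alpha_j$ modulo $P$.} To prove this, we apply the partial-fraction method of Pronko and Stroganov \cite{PS} to
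\[
\rho(\alpha)=\frac{\phi(\alpha)}{B(\alpha+i\pi/2)B(\alpha-i\pi/2)},\qquad
D(\alpha)=\rho(\alpha+\tfrac{i\pi}2)+\rho(\alpha-\tfrac{i\pi}2)=\rho(\alpha+\tfrac{i\pi}2)\,[1+\mathcal F(\alpha)] .
\]
The function $\rho$ is periodic and is nonnegative on the real axis. It tends to $1$ as $y\to\pm\infty$, because $\sum_j\alpha_j=MP/2$. By \eqref{BAE}, its residues at $\alpha_j\pm i\pi/2$ are opposite. Hence $\rho=1+\sum_jr_j\mathcal K_{\pi/2}(\alpha-\alpha_j)$ with real $r_j$, and \eqref{Kb} gives $D=2+\sum_jr_j\mathcal K_\pi(\alpha-\alpha_j)$. Since ${\rm Re}\,\mathcal K_\pi(x+iy)=\frac12(\mathcal K_{\pi+y}+\mathcal K_{\pi-y})(x)$, we find
\[
{\rm Re}\,D(x+iy)=1+\tfrac12\left[(\mathcal K_{\pi/2+y}+\mathcal K_{\pi/2-y})\circledast\rho\right](x)\ge1,\qquad |y|<\pi/2 .
\]
For $y\ge0$ the claim now follows from $1+\mathcal F=D(\alpha)B(\alpha)B(\alpha+i\pi)/\phi(\alpha+i\pi/2)$. For $y<0$ it follows from $\mathcal F(-\alpha)=1/\mathcal F(\alpha)$.

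\section{Nonlinear integral equation\label{NL}}
By \eqref{roots}, $B$ is even and $\mathcal F(0)=1$. Define the odd counting function by $\mathcal F=e^{iZ}$, $Z(0)=0$. Then
\begin{equation}\label{Zp}
Z'(x)=2\pi M\,(\mathcal K_\vartheta+\mathcal K_{\pi-\vartheta})(x-P/2)-2\pi\sum_j\mathcal K_\pi(x-\alpha_j).
\end{equation}
Over one period $Z$ increases by $2\pi M$, and $1+e^{iZ}$ has exactly $M$ zeros, all simple. So $Z$ passes each odd multiple of $\pi$ once, with $Z'(\alpha_j)>0$.

Let $\{Z\}\in(-\pi,\pi]$ denote $Z$ modulo $2\pi$. We have just shown that $2\pi\sum_j\delta(x-\alpha_j)=Z'-\{Z\}'$. Substituting this into \eqref{Zp} and solving by Fourier series, we obtain
\begin{equation}\label{real}
Z=Z_0+w,\qquad w(\alpha)=\int_{-\infty}^\infty\mathcal Q(\alpha-x')\,\{Z(x')\}\,dx' .
\end{equation}
The odd driving term $Z_0$ is determined by
\[
Z_0'=M[\omega(\alpha+i\nu)+\omega(\alpha-i\nu)],\qquad
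\omega(\alpha)=\sum_{l\in\mathbb Z}\frac1{\cosh z_l},\qquad z_l=\alpha-(l+\tfrac12)P .
\]
Integration gives two useful forms, the second valid for $|x|<P/2$:
\begin{equation}\label{Z0}
e^{iZ_0}=\prod_{l\in\mathbb Z}\left(\frac{\sinh z_l-i\sin\vartheta}{\sinh z_l+i\sin\vartheta}\right)^{M},\qquad
Z_0=4M\sum_{j=1,3,\dots}\frac{\sin j\vartheta\,\sinh j\alpha}{j\sinh(jP/2)} .
\end{equation}

The root density equals $[Z_0'-(1+\mathcal K_\pi\circledast)^{-1}\{Z\}']/2\pi$. Its first term contributes to \eqref{EB} the bulk energy $N_x\mathcal E_b$, with
\[
\mathcal E_b=\frac{J\Delta}2-J\sinh\eta\,\Big[1+4\sum_{n\ge1}\frac{p_n}{1+p_n}\Big],\qquad p_n=e^{-2n\eta}.
\]
The same term turns the bracket in \eqref{fB} into
\[
M\sum_{n\ge1}\frac{p_n(1-e^{-4n\tau})+p_n^2(1-e^{4n\tau})}{n(1+p_n)},
\]
which tends to $-(\mathcal E_b+J\Delta/2)/T$. The second term gives, after integration by parts,
\begin{equation}\label{Yreal}
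\mathcal Y_A=-\frac1{2\pi}\int_{-P/2}^{P/2}h_A\{Z\}\,dx,\qquad h_C=N_x\,\omega',\qquad
h_T=\frac{v}{2iT}\,[\omega(\alpha+i\nu)-\omega(\alpha-i\nu)] .
\end{equation}
In case $T$ the limit $M\to\infty$ is understood.

We need two bounds that are uniform in $P$ and $M$. First, $\mathcal Q$ is analytic for $|y|<\pi$ and is $O(x^{-2})$ in closed substrips. By \eqref{real}, $w$ is therefore analytic and bounded by an absolute constant for $|y|\le3\pi/4$. As $w$ is real on the real axis, $|{\rm Im}\,w|\le C|y|$ for $|y|\le\pi/2$.

Second, for $0\le y\le\pi/2$ the squared modulus of each fraction in the product \eqref{Z0} is at most $1-\sin\vartheta\sin y/\cosh({\rm Re}\,z_l)$. In both cases $Me^{-P/2}\sin\vartheta\ge u/4\pi$. Keeping only the factor with the smallest $|{\rm Re}\,z_l|$, we get
\begin{equation}\label{bound}
|e^{iZ_0}|\le\exp\Big(-\frac u{8\pi}\,e^{|x|}\sin y\Big),\qquad |x|\le P/2,\quad 0\le y\le\pi/2 .
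\end{equation}

For $0<y<\pi/2$ take the analytic branch of $\ln(1+e^{iZ})$ that is real at $\alpha=0$. Its imaginary part on the real axis is $\{Z\}/2$, so this branch is periodic. By the two bounds, $|e^{iZ}|<1$ for $x_0\le|x|\le P/2$, with $x_0$ independent of $P$ and $M$. There our branch is the principal one. In case $T$ it therefore vanishes at $\alpha=P/2+i\vartheta$ and cancels the pole of $h_T$. The lower half-strip is treated by complex conjugation.

We can now move the integrations in \eqref{real} and \eqref{Yreal} to $\Gamma$. Put $\mathfrak e=e^{i\epsilon Z_0}$ for $|x|\le P/2$, and $\mathfrak e=0$ otherwise. The exact lattice equations become
\begin{equation}\label{gen}
w=(\mathcal Q+\kappa)*\chi,\qquad \chi=-i\epsilon\ln\left(1+\mathfrak e\,e^{i\epsilon w}\right),
\end{equation}
with
\begin{equation}\label{lat}
\kappa=\kappa_{\rm lat}(\alpha)=\sum_{l\ne0}\mathcal Q(\alpha+lP),\qquad
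\mathcal Y_A=-\frac1{2\pi}\int_\Gamma h_A\,\chi\,d\alpha .
\end{equation}

\section{Scaling limit\label{SL}}
Let $P\to\infty$ and $u\to u_0>0$. In case $T$ let also $\vartheta\to0$. By \eqref{Z0}, $Z_0\to u_0\sinh\alpha$ locally uniformly. By Montel's theorem, every sequence of the functions $w$ has a locally uniformly convergent subsequence. Denote its limit by $w_*$, and put $Z_*=u_0\sinh\alpha+w_*$.

Two Bethe roots cannot merge in this limit, since the values of $Z$ at them differ by at least $2\pi$. By Hurwitz's theorem, all zeros of $1+e^{iZ_*}$ in $|y|<\pi/2$ are then real and simple, and $Z_*'>0$ at each of them. Together with \eqref{bound}, this shows that $\chi$ converges uniformly on $\Gamma$ to a function $\chi_*$.

By dominated convergence, $Z_*$ solves both \eqref{sc} and \eqref{real}, the latter with $Z_0=u_0\sinh\alpha$. Equation \eqref{sc} implies $w_*=O(x^{-2})$. Appendix \ref{AppA} shows that such a solution is unique. Hence the whole family converges.

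We now regard $\mathfrak e$ and $\kappa$ in \eqref{gen} as independent parameters. Let $\|\psi\|_s=\sup e^{-s|x|}|\psi|$ and $c_0=u_0/100$. We use three complex Banach spaces:
\begin{enumerate}
\item odd continuous $w$ on $\Gamma$, with the norm $\|w\|_1$;
\item even continuous $\kappa$ on the strip $|y|\le\pi/2$, with the norm $\|\kappa\|_1$;
\item even measurable $\mathfrak e$ on $\Gamma$, with the norm $\sup\exp(c_0e^{|x|})\,|\mathfrak e|$.
\end{enumerate}
The function $\mathfrak e_u=e^{i\epsilon u\sinh\alpha}$ depends analytically on $u$ near $u_0$.

The quantity $1+\mathfrak e_{u_0}e^{i\epsilon w_*}$ is bounded away from zero on $\Gamma$. So near $(\mathfrak e_{u_0},w_*)$ the branch of $\chi$ close to $\chi_*$ is an analytic function of $(\mathfrak e,w)$. It takes values in the space with the norm $\sup\exp(\frac12c_0e^{|x|})|\chi|$, whose elements we call rapidly decaying.

The linearisation of \eqref{gen} in $w$ at this point, with $\kappa=0$, is
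\begin{equation}\label{lin}
\psi\mapsto\psi-\mathcal Q*(\mathfrak n\psi),\qquad \mathfrak n=\left(1+e^{-i\epsilon Z_*}\right)^{-1}.
\end{equation}
It is invertible by Appendix \ref{AppA}. The analytic implicit function theorem thus gives a locally unique solution $\chi(\mathfrak e,\kappa)$ of \eqref{gen}. This solution is analytic and uniformly rapidly decaying on a ball around $(\mathfrak e_{u_0},0)$.

For the lattice problem, $w\to w_*$ and $\mathfrak e\to\mathfrak e_{u_0}$ in these norms, by the uniform bounds of section \ref{NL}. Also $\|\kappa_{\rm lat}\|_1=O(P^{-2})$, because $\kappa_{\rm lat}$ is bounded everywhere and is $O(P^{-2})$ for $|x|\le P/2$. Consequently, close enough to the limit, {\it the lattice solution is exactly $\chi(\mathfrak e,\kappa_{\rm lat})$}.

In case $T$ we may now let $M\to\infty$ at fixed $P$. By continuity this amounts to putting
\begin{equation}\label{Trot}
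Z_0=h_T=-\frac{u\,e^{P/2}}4\sum_{l\in\mathbb Z}\frac1{\sinh z_l}.
\end{equation}
This function is linear in $u$ and is $O(e^{|x|})$ on the part of $\Gamma$ with $|x|\le P/2$. So \eqref{bound} persists on $\Gamma$, with a slightly smaller constant, for $u$ in a complex disc around $u_0$ that does not depend on $P$. In case $T$ the estimates leading to \eqref{main} hold in this disc, and can be differentiated by Cauchy's formula. Uniformity on compact sets of $u$ follows by taking a finite cover.

We also need the linear response of the solution at $\mathfrak e=\mathfrak e_u$ and small $\kappa$. Vary the kernel by $\delta\kappa$ and the driving term by an odd function $d$, so that $\delta\mathfrak e=i\epsilon\,d\,\mathfrak e_u$. With $\mathfrak n$ evaluated on this solution,
\[
\delta\chi=\mathfrak n\,[\,d+\delta\kappa*\chi+(\mathcal Q+\kappa)*\delta\chi\,],\qquad
\partial_u\chi=\mathfrak n\,[\,\sinh\alpha+(\mathcal Q+\kappa)*\partial_u\chi\,].
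\]
Integrate $\mathfrak n$ times the product of the two brackets, using first one equation and then the other. The terms containing the even kernel $\mathcal Q+\kappa$ cancel, and we obtain
\begin{equation}\label{resp}
\int_\Gamma\sinh\alpha\;\delta\chi\,d\alpha=\int_\Gamma(d+\delta\kappa*\chi)\,\partial_u\chi\,d\alpha .
\end{equation}
Define the functional
\[
\mathsf Y(u,\kappa)=-\frac u{2\pi}\int_\Gamma\sinh\alpha\;\chi(\mathfrak e_u,\kappa)\,d\alpha,\qquad \mathsf Y(u,0)=Y(u).
\]
By \eqref{resp}, its variation is
\begin{equation}\label{dY}
\delta\mathsf Y=-\frac u{4\pi}\,\partial_u\iint_{\Gamma\times\Gamma}\chi(\alpha)\,\delta\kappa(\alpha-\alpha')\,\chi(\alpha')\,d\alpha\,d\alpha' .
\end{equation}
Since $\chi$ and $\partial_u\chi$ decay rapidly, $\mathsf Y$ is Lipschitz on a small $\|\cdot\|_1$-ball even with respect to the weaker norm $\|\cdot\|_4$.

\section{Corrections to scaling\label{CS}}
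The lattice problem differs from \eqref{sc} in two ways. The functions $Z_0$ and $h_A$ deviate from $u\sinh\alpha$ by exponentially small terms, while $\kappa_{\rm lat}$ contains powers of $1/P$.

We start with the first effect. Let $q=e^{-P}$. For $|x|\le P/4$, equations \eqref{Z0}, \eqref{Yreal} and \eqref{Trot} give
\begin{align*}
Z_0&=u\sinh\alpha+q\,d+O(q^2e^{5|x|}),& d&=u(\sinh\alpha+a\sinh3\alpha),\\
h_A&=u\sinh\alpha+q\,\tilde d+O(q^2e^{5|x|}),& \tilde d&=u(\sinh\alpha+\tilde a\sinh3\alpha).
\end{align*}
Here $(a,\tilde a)=(-\frac13,-3)$ in case $C$, and $(a,\tilde a)=(1,1)$ in case $T$. The region $|x|>P/4$ contributes less than any power of $q$, by \eqref{bound} and $h_A=O(e^{|x|})$. Therefore $\mathfrak e=\mathfrak e_u(1+i\epsilon\,q\,d)+O(q^2)$ in norm. Equations \eqref{lat} and \eqref{resp} then yield
\[
\mathcal Y_A=\mathsf Y(u,\kappa_{\rm lat})-\frac q{2\pi}\int_\Gamma\big(\tilde d\,\chi+u\,d\,\partial_u\chi\big)\,d\alpha+O(q^2).
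\]
In the integral we may replace $\kappa_{\rm lat}$ by zero, with an error $O(P^{-2})$. This gives
\begin{equation}\label{step1}
\mathcal Y_A=\mathsf Y(u,\kappa_{\rm lat})+q\,W_A+O(qP^{-2}),\qquad W_A=uY'-u\,(\tilde aI_3+a\,uI_3'),
\end{equation}
and $W_A$ is the function \eqref{W}.

Let us turn to the kernel. For $z>0$, rotation of the contour in \eqref{sc} gives
\[
\mathcal Q(z)=\frac1{2\pi}\,{\rm PV}\!\int_0^\infty e^{-zt}\tan\frac{\pi t}2\,dt .
\]
The principal value is the mean of the integrals along the rays $\arg t=\pm\pi/4$, and the formula extends by analyticity to $|\arg z|<\pi/4$. Summing over $z=lP\pm\alpha$, $l\ge1$, we find for $|x|\le P/2$
\begin{equation}\label{kint}
\kappa_{\rm lat}(\alpha)={\rm PV}\!\int_0^\infty\frac{G(t)\,dt}{e^{Pt}-1},\qquad
G(t)=\frac1\pi\tan\frac{\pi t}2\,\cosh t\alpha=\sum_{n\ge1}b_n(\alpha)\,t^{2n-1}.
\end{equation}
Termwise integration produces the formal series $\sum_n\kappa_nP^{-2n}$, where
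\begin{equation}
\kappa_n=g_n\,\zeta(2n)\,b_n,\qquad g_n=(2n-1)!,\qquad
b_n=\frac4{\pi^2}\sum_{j=1}^{n}(1-4^{-j})\,\zeta(2j)\,\frac{\alpha^{2n-2j}}{(2n-2j)!}.
\end{equation}
Since $|b_n|\le\frac12\cosh|\alpha|$, we have $\|\kappa_n\|_1\le Cg_n$.

Put $r=\lfloor P/2\rfloor$ and $\kappa^{(r)}=\sum_{n\le r}\kappa_nP^{-2n}$. Then $\|\kappa^{(r)}\|_1\to0$, and Appendix \ref{AppB} establishes
\begin{equation}\label{kest}
\big\|\kappa_{\rm lat}-\kappa^{(r)}\big\|_4=O(P^{-1/2}e^{-P}),\qquad
\Big\|\frac{\kappa_n}{g_n}-\frac4{\pi^2}\cosh\alpha\Big\|_4=O(4^{-n}).
\end{equation}

Write the convergent Taylor series of the functional as $\mathsf Y(u,\kappa)=Y+\sum_{p\ge1}F_p(\kappa,\dots,\kappa)$, with symmetric $p$-linear forms $F_p$. Each form is obtained by finitely many inversions of the operator \eqref{lin}. We define
\begin{equation}\label{Yn}
Y_n=\sum_{p=1}^n\ \sum_{\substack{n_1+\dots+n_p=n\\ n_i\ge1}}F_p(\kappa_{n_1},\dots,\kappa_{n_p}).
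\end{equation}
Appendix \ref{AppC} proves \eqref{late}, together with
\begin{equation}\label{step3}
\mathsf Y(u,\kappa^{(r)})=\sum_{n=0}^rY_nP^{-2n}+O(P^{-1/2}e^{-P}).
\end{equation}
By \eqref{kest} and the Lipschitz property, $\mathsf Y(u,\kappa_{\rm lat})$ differs from $\mathsf Y(u,\kappa^{(r)})$ by $O(P^{-1/2}e^{-P})$. Combining this with \eqref{step1} and \eqref{step3}, we arrive at \eqref{main}, provided that $Y_1=0$.

To check this and to find the first coefficients, note that
\[
\kappa_1=\frac{\pi^2}{12},\qquad \kappa_2=\frac{\pi^4}{60}\,\alpha^2+{\rm const},\qquad
\kappa_3=\frac{\pi^6}{378}\,(\alpha^4+\pi^2\alpha^2)+{\rm const}.
\]
A constant added to $\kappa$ drops out of \eqref{gen}, because $\chi$ is odd. Hence $Y_1=0$, $Y_2=F_1(\kappa_2)$ and $Y_3=F_1(\kappa_3)$. The double integral in \eqref{dY} equals $-8\pi^2\mu_1^2$ for $\delta\kappa=\alpha^2$, and $-32\pi^2\mu_1\mu_3$ for $\delta\kappa=\alpha^4$. This proves \eqref{Y23}.

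At large $u$ these functions become explicit. Since $w_*$ is bounded by an absolute constant, equation \eqref{sc} gives $\chi=-i\epsilon\,\mathfrak e_u[1+O(e^{-u/\sqrt2})]$. We move the contours in the leading term to $y=\pm\pi/2$. Up to $O(e^{-\sqrt2u})$, this yields
\[
\mu_1\simeq K_0(u),\qquad I_1\simeq\frac2\pi K_1(u),\qquad I_3\simeq-\frac2\pi K_3(u),
\]
where $K_j$ are Macdonald functions. The linear equation for $\partial_u\chi$ gives the corresponding formulas for the derivatives. Thus
\begin{equation}\label{IR}
Y_2\simeq-\frac{\pi^5}{15}\,uK_0K_1,\qquad W_T\simeq\frac8\pi\,uK_2',\qquad W_C-W_T\simeq\frac8{3\pi}\,u^2K_2 .
\end{equation}
The last formula shows that the equivalence between finite size and finite temperature does fail at order $e^{-P}$.

Next we show that $S_0=\frac4\pi u\,\partial_u(Y/u)^2$ is negative. The function $f/T$ is concave in $1/T$, so $\mathcal Y_T/u$ and its limit $Y/u$ are concave in $u$. Since $Y/u\to0$ as $u\to\infty$, it is nondecreasing. If its derivative vanished at some point, $Y/u$ would vanish beyond that point, contradicting $I_1\simeq\frac2\pi K_1$. Hence $(Y/u)'>0$, $Y<0$ and $S_0<0$ for all $u>0$. In particular, the last term kept in the sum \eqref{main} is of the same order as the remainder.

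Formula \eqref{late} has a simple meaning. Let $\mathcal E=u^{-1}\sum_nY_nP^{-2n}$ be the formal series for the energy in units of $m$. Then
\[
u^{-1}\sum_{j\ge0}S_jP^{-2j}=\frac8\pi\,\mathcal E\,\partial_u\mathcal E .
\]
This is the right-hand side of the inviscid Burgers equation that governs the $T\bar T$ deformation \cite{SZ,CNST}. That deformation adds a multiple of $\cosh\alpha$ to the kernel \cite{CNST}, and by \eqref{kest} the late coefficients $\kappa_n$ take just this form.

It remains to prove \eqref{sG}. The sine-Gordon kernel \cite{DdV} has the Fourier transform
\[
\frac{\sinh[(\xi_s-\pi)k/2]}{2\sinh(\xi_sk/2)\cosh(\pi k/2)}=\frac1{1+e^{\pi|k|}}-\frac{\tanh(\pi|k|/2)}{e^{\xi_s|k|}-1}.
\]
The solution that tends to $Z_*$ as $\xi_s\to\infty$ therefore gives $Y_{\rm sG}=\mathsf Y(u,\kappa_{\rm sG})$, with
\[
\kappa_{\rm sG}=\int_0^\infty e^{-\xi_st}\,\mathcal B(t)\,dt,\qquad
\mathcal B(t)=-\sum_{l\ge1}\frac1{\pi l}\tanh\frac{\pi t}{2l}\,\cos\frac{t\alpha}l .
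\]
The function $\mathcal B$ is analytic in the strip $|{\rm Im}\,t|<1/2$, where $\|\mathcal B(t)\|_1\le Ce^{2|t|}$. Its Taylor series is $\sum_n(-1)^n\kappa_nt^{2n-1}/g_n$.

Now $F_p(\kappa_{\rm sG},\dots,\kappa_{\rm sG})$ is the Laplace transform of a $p$-fold convolution in $t$. This convolution is analytic in the strip and is bounded by $C^p|t|^{p-1}e^{2|t|}/(p-1)!$. The sum over $p$ is thus analytic and exponentially bounded there. By \eqref{Yn}, its Taylor series is $\sum_{n\ge1}(-1)^nY_nt^{2n-1}/g_n$. For large $\xi_s$, its Laplace transform is $Y_{\rm sG}-Y$. This is the statement \eqref{sG}.

We close with a heuristic check at small $u$, which is not used in the proofs. Let $R=\ln(2/u)$. According to \cite{Kl98,Rut}, the function $\chi$ concentrates near $x=\pm R$, with integrals $\pm\pi$ over these two regions. Hence $\mu_1\simeq R$ and $\mu_3\simeq R^3$, and \eqref{Y23} gives
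\[
Y_2\simeq-\frac{\pi^5R}{15},\qquad Y_3\simeq-\frac{16\pi^7R^3}{189}.
\]
On the other hand, one can continue Lukyanov's formula $-\frac\pi6(1+\frac38g_\parallel g_\perp^2)$ \cite{Luk} to $\Delta>1$. With the one-loop running couplings it predicts
\[
\mathcal Y+\frac\pi6\simeq\frac{\pi^4}{2P^3}\,\frac{\cos(2\pi R/P)}{\sin^3(2\pi R/P)}
=\frac\pi{16R^3}-\frac{\pi^5R}{15P^4}-\frac{16\pi^7R^3}{189P^6}+\dots
\]
The first term is the one found in \cite{Rut}. The term of order $P^{-2}$ is absent, and the next two agree with ours.

\section{Conclusions\label{Con}}
Starting from the Bethe-Ansatz equations, we have obtained the corrections to the scaling forms of the Casimir energy, free energy and specific heat of the gapped XXZ chain. They are found to all orders in $\eta$, together with the first exponentially small term.

The entire correction of order $\eta^2$ is absorbed by the factor $\sinh\eta/\eta$ in the velocity and the mass. This should be useful in fits to experimental data. At $\Delta=2$, for example, this factor is about $1.3$, whereas the prefactor $\eta^4/(30\pi^3)$ in \eqref{heat} is about $0.003$. We have not evaluated the constants in the error bounds, and the bounds are not uniform as $u\to0$.

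The absence of the $P^{-2}$ term relies on $\chi$ being odd. A magnetic field or twisted boundary conditions break this symmetry. It would be interesting to extend the expansion to these cases and to excited states.

\appendix
\section{Uniqueness and nondegeneracy of the scaling solution\label{AppA}}
Both arguments adapt the convexity idea of Yang and Yang \cite{YY69}. They rest on the identity $\hat{\mathcal Q}/(1-\hat{\mathcal Q})=e^{-\pi|k|}$ for the Fourier transform $\hat{\mathcal Q}=(1+e^{\pi|k|})^{-1}$.

Let $Z_i=u\sinh x+w_i$, $i=1,2$, be two real solutions of \eqref{real} with $w_i=O(x^{-2})$. Put $\psi=w_1-w_2$, and define the bounded integer-valued function $\mathcal N$ by $\{Z_1\}-\{Z_2\}=\psi-2\pi\mathcal N$. Since $Z-\{Z\}$ is a nondecreasing function of $Z$, we have $\psi\mathcal N\ge0$.

For large $|x|$, $\mathcal N$ vanishes unless $u\sinh x$ lies within $Cx^{-2}$ of an odd multiple of $\pi$. The $j$th such interval has length $O(1/(j\ln^2j))$, so $\mathcal N\in L^2$. The difference of the two equations gives $\hat\psi=-2\pi e^{-\pi|k|}\hat{\mathcal N}$. Therefore
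\[
0\le\int\psi\,\mathcal N\,dx=-\int e^{-\pi|k|}\,|\hat{\mathcal N}|^2\,dk .
\]
It follows that $\mathcal N=0$ almost everywhere, and $w_1=w_2$.

Consider now the operator \eqref{lin}. The map $\psi\mapsto\mathcal Q*(\mathfrak n\psi)$ sends the unit ball of $\|\cdot\|_1$ to a uniformly bounded equicontinuous set. It is therefore compact in this norm. By the Fredholm alternative, it suffices to show that $\psi=\mathcal Q*(\mathfrak n\psi)$ implies $\psi=0$.

Such a $\psi$ extends analytically to $|y|\le\pi/4$ and is $O(x^{-2})$ there. We have $\mathfrak n=1-(1+e^{iZ_*})^{-1}$ on the upper line of $\Gamma$, and $\mathfrak n=(1+e^{iZ_*})^{-1}$ on the lower one.

Join the two lines by vertical segments at large $|x|$, chosen so that $Z_*(x)\in2\pi\mathbb Z$. On these segments $|{\rm Im}\,Z_*|\ge|y|e^{|x|}/C$ and ${\rm Re}\,Z_*-Z_*(x)=O(y^2e^{|x|})$. Hence $|1+e^{iZ_*}|\ge1/2$ on them, and they do not contribute in the limit. For real $x$ the residue theorem gives
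\[
\psi(x)=\int_{-\infty}^\infty\mathcal Q(x-x')\,\psi(x')\,dx'-2\pi\sum_jc_j\,\mathcal Q(x-\alpha_j),\qquad c_j=\frac{\psi(\alpha_j)}{Z_*'(\alpha_j)},
\]
where $\alpha_j$ are now the zeros of $1+e^{iZ_*}$. The sum $\sum_j|c_j|$ converges, since $c_j=O(1/(|j|\ln^2|j|))$. With $\hat c(k)=\sum_jc_je^{-ik\alpha_j}$ we get $\hat\psi=-2\pi e^{-\pi|k|}\hat c$, and so
\[
\sum_jZ_*'(\alpha_j)\,|c_j|^2=\sum_j\bar c_j\,\psi(\alpha_j)=-\int e^{-\pi|k|}\,|\hat c|^2\,dk\le0 .
\]
All $Z_*'(\alpha_j)$ are positive. Hence all $c_j$ vanish, and $\psi=0$.

\section{Derivation of \eqref{kest}\label{AppB}}
Separate the poles at $t=\pm1$ in \eqref{kint},
\[
G(t)=\frac4{\pi^2}\,\frac{t\cosh\alpha}{1-t^2}+\tilde G(t).
\]
The function $\tilde G$ is analytic for $|t|<3$ and is bounded by $Ce^{5|x|/2}$ on $|t|=5/2$. Cauchy's inequality gives $\|b_n-\frac4{\pi^2}\cosh\alpha\|_4\le C(2/5)^{2n}$. Since $\zeta(2n)=1+O(4^{-n})$, the second estimate in \eqref{kest} follows.

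We turn to the first estimate. For $|x|>P/2$, both $\kappa_{\rm lat}$ and $\kappa^{(r)}$ are $O(e^{|x|})$. This region contributes $O(e^{-3P/2})$ to the norm.

For $|x|\le P/2$, the function $\kappa^{(r)}$ is the integral \eqref{kint} with $G$ replaced by its Taylor polynomial of degree $2r-1$. Split both integrals at $t=2$. The tail of $\kappa_{\rm lat}$ can be taken along the rays $\arg(t-2)=\pm\pi/4$, and is $O(e^{2|x|-2P})$. The tail of $\kappa^{(r)}$ is at most
\[
Ce^{|x|}\int_2^\infty t^Pe^{-Pt}\,dt=O\big(e^{|x|}\,2^Pe^{-2P}\big).
\]
Both tails are negligible.

On $[0,2]$, the Taylor remainder of $\tilde G$ is at most $Ce^{5|x|/2}t^{2r+1}$. It contributes $O((2r+1)!\,P^{-2r-2})$ to the norm, which is $O(P^{-1/2}e^{-P})$ by Stirling's formula.

The remainder of the pole term is $\frac4{\pi^2}\cosh\alpha$ times
\begin{equation}\label{PV}
\int_0^1\frac{\Psi(1-s)-\Psi(1+s)}s\,ds,\qquad \Psi(t)=\frac{t^{2r+1}}{(1+t)(e^{Pt}-1)} .
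\end{equation}
Since $|2r+1-P|\le1$, on $[\frac12,\frac32]$ we can write $\Psi=e^{-P}e^{P(\ln t-t+1)}\varphi(t)$, with $\varphi$ and $\varphi'$ uniformly bounded. The exponents $\ln(1\pm s)\mp s$ are at most $-s^2/4$ and differ by $O(s^3)$. Thus, for $s\le1/2$,
\[
|\Psi(1-s)-\Psi(1+s)|\le C\,e^{-P-Ps^2/4}\,(s+Ps^3).
\]
For $1/2\le s\le1$ one has $\Psi(1\pm s)=O(e^{-17P/16})$. The integral \eqref{PV} is therefore $O(P^{-1/2}e^{-P})$, which completes the proof.

\section{Derivation of \eqref{step3} and \eqref{late}\label{AppC}}
We adapt Bender's method \cite{Ben} for analytic functions of a factorially divergent series; see also \cite{Bor}. By Cauchy's inequality and polarisation, $\|F_p\|\le C^p$. Each term of \eqref{Yn} is therefore bounded by its {\it weight} $\prod_i(Cg_{n_i})$. Let $\Sigma_n$ be the total weight of all sequences $(n_1,\dots,n_p)$ with sum $n$.

The sequence $g_n$ is logarithmically convex. Hence $\sum_{l=1}^{n-1}g_lg_{n-l}\le3g_{n-1}$: the two end terms give $2g_{n-1}$, and each of the others is at most $6g_{n-2}$. By induction, the sum of $g_{n_1}\cdots g_{n_p}$ over sequences of length $p$ with sum $n$ is at most $3^{p-1}g_{n-p+1}$. Since $g_{n-p+1}\le g_n/(2p-2)!$, we obtain
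\begin{equation}\label{Sig}
|Y_n|\le\Sigma_n=O(g_n).
\end{equation}

To prove \eqref{step3}, put $a_n=g_nP^{-2n}$. For $n\le r$ this sequence is decreasing and logarithmically convex, and $\sum_{n\le r}a_n\le ra_1\to0$. The error in \eqref{step3} comes from the sequences with all $n_i\le r$ and with sum greater than $r$.

Cut such a sequence where its partial sum first exceeds $r$. It consists of an initial piece with sum $1\le l\le r$, an entry $n\le r$ with $l+n>r$, and an arbitrary rest. Summation over the rest gives a bounded geometric series. By \eqref{Sig}, the error is at most $C\sum a_la_n$, summed over fewer than $r^2+1$ pairs. For each pair,
\[
a_la_n\le a_la_{r+1-l}\le a_1a_r .
\]
As $r^2a_1\le1/4$, the error is $O(a_r)=O(P^{-1/2}e^{-P})$.

The statement about truncation at a fixed order $n_0$ also follows from \eqref{Sig}, because $\sum_{n_0<n\le r}a_n\le a_{n_0+1}+r\,a_{n_0+2}=O(P^{-2n_0-2})$.

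To prove \eqref{late}, fix $s$ and let $n>2s+2$. Consider first the sequences with all entries at most $n-s$. Those having a partial sum in $[s,n-s]$ have total weight at most
\[
\sum_{l=s}^{n-s}\Sigma_l\,\Sigma_{n-l}\le C\,(g_sg_{n-s}+n\,g_{s+1}g_{n-s-1})=O(g_{n-s}).
\]
In the others, a single entry jumps over this interval, and the remaining entries add up to less than $2s$. There are boundedly many such sequences, each of weight $O(g_{n-s})$.

Every other sequence has exactly one entry $n-j$ with $0\le j<s$. For given $j$, these terms of \eqref{Yn} add up to the coefficient of $P^{-2j}$ in the variation \eqref{dY}, taken at $\kappa=\sum_i\kappa_iP^{-2i}$ with $\delta\kappa=\kappa_{n-j}$. This coefficient is
\[
-\frac u{4\pi}\,\partial_u\sum_{i=0}^j\iint_{\Gamma\times\Gamma}\chi_i(\alpha)\,\kappa_{n-j}(\alpha-\alpha')\,\chi_{j-i}(\alpha')\,d\alpha\,d\alpha',
\]
where $\chi_i$ is the coefficient of $P^{-2i}$ in the formal expansion of $\chi$.

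The functions $\chi_i$ are odd and rapidly decaying, and $\int_\Gamma\chi_i\sinh\alpha\,d\alpha=-2\pi Y_i/u$. By \eqref{kest}, we may replace $\kappa_{n-j}$ by $\frac4{\pi^2}g_{n-j}\cosh\alpha$, with an error $O(4^{-n}g_n)=O(g_{n-s})$. The double integral then equals $-16\,g_{n-j}Y_iY_{j-i}/u^2$. The whole expression becomes $g_{n-j}S_j$, which proves \eqref{late}.

\begin{thebibliography}{99}
\bibitem{JKM} J. D. Johnson, S. Krinsky, and B. M. McCoy, Phys. Rev. A {\bf 8}, 2526 (1973).
\bibitem{dVW} H. J. de Vega and F. Woynarovich, Nucl. Phys. B {\bf 251}, 439 (1985).
\bibitem{KBP} A. Kl\"umper, M. T. Batchelor, and P. A. Pearce, J. Phys. A {\bf 24}, 3111 (1991).
\bibitem{Kl93} A. Kl\"umper, Z. Phys. B {\bf 91}, 507 (1993).
\bibitem{DdV} C. Destri and H. J. de Vega, Nucl. Phys. B {\bf 438}, 413 (1995).
\bibitem{Dug} M. Dugave, F. G\"ohmann, K. K. Kozlowski, and J. Suzuki, J. Stat. Mech. P05037 (2015).
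\bibitem{Rut} S. B. Rutkevich, Scaling in the massive antiferromagnetic XXZ spin-1/2 chain near the isotropic point, arXiv:1904.11324.
\bibitem{Bal} J. Balog, J. Phys. A {\bf 34}, 5237 (2001).
\bibitem{BKKW} J. Balog, F. Knechtli, T. Korzec, and U. Wolff, arXiv:hep-lat/0309028.
\bibitem{LRS} A. LeClair, J. M. Rom\'an, and G. Sierra, arXiv:hep-th/0301042 and arXiv:hep-th/0312141.
\bibitem{Luk} S. Lukyanov, Nucl. Phys. B {\bf 522}, 533 (1998).
\bibitem{APT} S. K. Ashok, N. Primi, and R. Tateo, arXiv:2611.31417.
\bibitem{YY66} C. N. Yang and C. P. Yang, Phys. Rev. {\bf 150}, 321 and 327 (1966).
\bibitem{Suz} M. Suzuki, Phys. Rev. B {\bf 31}, 2957 (1985).
\bibitem{Koma} T. Koma, Prog. Theor. Phys. {\bf 78}, 1213 (1987); {\bf 81}, 783 (1989).
\bibitem{Tak} M. Takahashi, Phys. Rev. B {\bf 43}, 5788 (1991).
\bibitem{GGKS} F. G\"ohmann, S. Goomanee, K. K. Kozlowski, and J. Suzuki, arXiv:1811.12020.
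\bibitem{PS} G. P. Pronko and Yu. G. Stroganov, J. Phys. A {\bf 32}, 2333 (1999).
\bibitem{SZ} F. A. Smirnov and A. B. Zamolodchikov, Nucl. Phys. B {\bf 915}, 363 (2017).
\bibitem{CNST} A. Cavagli\`a, S. Negro, I. M. Sz\'ecs\'enyi, and R. Tateo, arXiv:1608.05534.
\bibitem{Kl98} A. Kl\"umper, Eur. Phys. J. B {\bf 5}, 677 (1998).
\bibitem{YY69} C. N. Yang and C. P. Yang, J. Math. Phys. {\bf 10}, 1115 (1969).
\bibitem{Ben} E. A. Bender, J. London Math. Soc. (2) {\bf 9}, 451 (1975).
\bibitem{Bor} M. Borinsky, Electron. J. Combin. {\bf 25}, P4.1 (2018).
\end{thebibliography}
\end{document}
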